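# A NECESSARY AND SUFFICIENT CONDITION FOR BOUNDED WEYL OPERATORS IN FOCK SPACE

Claude

*Autonomous unpublished manuscript*

**(Symbols with at most one derivative in each variable)**

ABSTRACT. Amour, Jager and Nourrigat proved a Calderón–Vaillancourt theorem in Fock space for symbols with two derivatives in each variable, every derivative in the $j$-th mode giving a factor $\varepsilon_j$. We determine exactly when boundedness persists with one derivative or less. With one derivative in each variable, the condition is $\sum_j\sqrt j\,(\varepsilon_j^*)^2<\infty$, where $\varepsilon^*$ is the decreasing rearrangement of $\varepsilon$. With Hölder exponents $s\le1$ in each position and $t\le1$ in each momentum, it is $\min(s,t)>1/2$ together with $\sum_j\sqrt j\,(\varepsilon_j^*)^{4st/(s+t)}<\infty$. Sufficiency rests on squeezed coherent states and on a forward–backward martingale decomposition. Necessity comes from the violation of a Bell inequality.

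2020 Mathematics Subject Classification: Primary 35S05; Secondary 47G30, 60G42, 81S30.

## 1. Introduction.

The Weyl operator with symbol $F$ on $\mathbb R^{2n}$ is given by
$$(Op_h^{weyl}(F)\varphi)(x)=(2\pi h)^{-n}\int e^{\frac ih(x-y)\cdot\xi}F\Big(\frac{x+y}2,\xi\Big)\varphi(y)\,dy\,d\xi .$$
It is bounded in $L^2(\mathbb R^n)$ when enough derivatives of $F$ are bounded [C-V]. For the standard quantization, one derivative in each variable suffices, by results of Cordes [C], Coifman–Meyer [C-M] and Hwang [HW]. For the Weyl quantization, Boulkhemair [BO] reached conditions of the order of half a derivative per variable. The constants in these results grow with $n$.

In [A-J-N1], Amour, Jager and Nourrigat replace $\{1,\dots,n\}$ by a countable set $\Gamma$ of modes, and $L^2(\mathbb R^n)$ by the symmetric Fock space $\mathcal H(\Gamma)$ over $\ell^2(\Gamma)$. Their symbols are continuous functions on $B(\Gamma)^2$. Here $B(\Gamma)$ is the space of real families with $x_j/b_j\to0$, normed by $\sup|x_j|/b_j$, and the $b_j>0$ are such that an independent standard Gaussian family belongs to it almost surely. For finite $\Gamma$, it is $\mathbb R^\Gamma$. Their hypothesis $H_m(M,\varepsilon)$ asks for continuous derivatives satisfying
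$$|\partial_x^\alpha\partial_\xi^\beta F|\le M\prod_j\varepsilon_j^{\alpha_j+\beta_j}\qquad(0\le\alpha_j,\beta_j\le m).$$
Their main theorem (Theorem 5.4) constructs a bounded operator $Op_h^{weyl}(F)$, as a limit of hybrid Weyl–anti-Wick operators, when $m=2$ and $\varepsilon\in\ell^1$, or $m=4$ and $\varepsilon\in\ell^2$. They later showed that $m=2$ and $\varepsilon\in\ell^2$ suffice, with the bound $M\prod(1+81\pi h\varepsilon_j^2)$ for $h,\varepsilon_j\le1$ ([A-J-N2], [A-J-N3]). A version for smooth symbols which does not involve a basis is in [A-L-N]. We know of no published dimension-free result with fewer than two derivatives.

We treat here the whole range of regularities up to one derivative. Let $\Delta^{x_j}_u$ and $\Delta^{\xi_j}_u$ be the difference operators of step $u$ in the variables $x_j$ and $\xi_j$.

**Definition 1.1.** *Let $0<s,t\le1$. A continuous function $F$ on $B(\Gamma)^2$ satisfies $H_{s,t}(M,\varepsilon)$ if, for all finite, possibly empty, subsets $A,A'$ of $\Gamma$ and all real $u_j,v_j$,*
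$$\Big|\prod_{j\in A}\Delta^{x_j}_{u_j}\prod_{j\in A'}\Delta^{\xi_j}_{v_j}F\Big|\le M\prod_{j\in A}|\varepsilon_ju_j|^s\prod_{j\in A'}|\varepsilon_jv_j|^t .$$

Thus $H_1(M,\varepsilon)$ implies $H_{1,1}(M,\varepsilon)$. Let $\varepsilon_1^*\ge\varepsilon_2^*\ge\cdots$ be the decreasing rearrangement of $\varepsilon$, and set
$$S(\varepsilon)=\sum_{j\ge1}\sqrt j\,(\varepsilon_j^*)^{2\tau},\qquad\tau=\frac{2st}{s+t}.\tag{1.1}$$
If $\varepsilon_j$ does not tend to $0$, we put $S(\varepsilon)=\infty$. We begin with the finite dimensional estimate.

**Theorem 1.2.** *Let $1/2<s,t\le1$. There is a finite nondecreasing function $K$ on $[0,\infty)$, depending only on $s$ and $t$, such that for every $n$, every $h>0$ and every $F$ satisfying $H_{s,t}(M,\varepsilon)$ on $\mathbb R^{2n}$,*
$$\|Op_h^{weyl}(F)\|\le M\,K\big(h^\tau S(\varepsilon)\big).\tag{1.2}$$
*Moreover $K(S)=1+O(S^{2/3})$ as $S\to0$.*

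In infinite dimension, $Op_h^{weyl}(F)$ and the hybrid operators $Op_h^{hyb,\Lambda}(F)$ are first defined as sesquilinear forms (Section 2). The main result is the following.

**Theorem 1.3.** *Let $0<s,t\le1$ and $h>0$, and assume that $\varepsilon$ is not identically zero. The following are equivalent.*

*a) For every $F$ satisfying $H_{s,t}(1,\varepsilon)$, $Op_h^{weyl}(F)$ is bounded in $\mathcal H(\Gamma)$.*

*b) $\min(s,t)>1/2$ and $S(\varepsilon)<\infty$.*

*If they hold and $F$ satisfies $H_{s,t}(M,\varepsilon)$, the operators $Op_h^{hyb,\Lambda}(F)$ converge weakly to $Op_h^{weyl}(F)$ as $\Lambda$ increases to $\Gamma$, and all these operators satisfy the bound (1.2). For $s=t=1$, the equivalence remains true with $H_1(1,\varepsilon)$ in a).*

*Example 1.4.* Let $\Gamma=\mathbb Z^d$, $\varepsilon_j=(1+|j|)^{-\gamma}$ and $s,t>1/2$. Then a) holds if and only if $\gamma>3d/(4\tau)$. In particular, square summability is not enough with one derivative.

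*Example 1.5.* Let $s=t=1$ and $\varepsilon_j=j^{-3/4}(\log(j+1))^{-\beta}$, $j\ge1$. Then a) holds if and only if $\beta>1/2$. No bound of the form $M\prod(1+\phi(\varepsilon_j))$ can give this. Indeed, Proposition 2.1 forces $\phi(\varepsilon)\ge c\,\varepsilon^{4/3}$ near $0$, so such a product diverges for $\beta\le3/4$.

Convergence in norm, which holds in [A-J-N1], fails in our setting (Remark 2.2). We do not determine the growth of $K$ at infinity, nor the exact condition for regularities strictly between one and two.

From [A-J-N1] we keep the idea of expanding the Weyl quantization, mode by mode, around a simpler one, and the use of coherent states as in Unterberger [U]. The simpler quantization is here a combination, of Smolyak's type [SM], of anti-Wick quantizations with different squeezings. We bound it by treating the modes one after the other, an idea suggested by the product state approximations of Brandão and Harrow [B-H]. We also use the forward–backward martingales of Lyons and Zheng [L-Z] and Maurey's sampling method [PIS]. The counterexamples superpose many copies of a two-body Bell inequality of Tura et al. [TU].

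Section 2 derives Theorem 1.3 from Theorem 1.2 and from a lower bound. Sections 3 and 4 reduce Theorem 1.2 to a probabilistic estimate, which is proved in Sections 5 and 6. The lower bound is proved in Section 7.

## 2. Hybrid operators and passage to the limit.

*A. Definitions.*

For a finite $E\subset\Gamma$, we embed $L^2(\mathbb R^E)$ in $\mathcal H(\Gamma)$ by tensoring with the vacuum of the other modes. The union of the spaces $\mathcal S(\mathbb R^E)$ is dense. Let $G,G'$ be independent random elements of $B(\Gamma)^2$, with independent centered Gaussian coordinates of variance $h/2$. A subscript denotes the restriction to a set of modes. For $F$ bounded and continuous, $\Lambda$ finite and $f,g\in\mathcal S(\mathbb R^E)$, the hybrid operator of [A-J-N1] is given by
$$\langle Op_h^{hyb,\Lambda}(F)f,g\rangle=\langle Op_h^{weyl}(F_{E,\Lambda})f,g\rangle_{L^2(\mathbb R^E)},\qquad F_{E,\Lambda}(X_E)=\mathbb E\,F(X_E+G_{E^c}+G'_{\Lambda^c}).\tag{2.1}$$
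Here $G$ accounts for the Wigner function of the vacuum, and $G'$ for the anti-Wick smoothing outside $\Lambda$.

We define the form $Op_h^{weyl}(F)$ by omitting $G'$ in (2.1). As $\Lambda$ increases to $\Gamma$, $G'_{\Lambda^c}$ tends to $0$ in $B(\Gamma)^2$ almost surely. By dominated convergence, the hybrid forms converge pointwise to the Weyl form.

*B. Scaling.*

Write $Op=Op_1^{weyl}$. Substituting $(\sqrt h\lambda_jx_j,\sqrt h\,\xi_j/\lambda_j)$ for $(x_j,\xi_j)$ in the symbol changes $Op_h^{weyl}$ into $Op$, up to unitary equivalence. For suitable $\lambda_j>0$, the hypothesis $H_{s,t}(1,\varepsilon)$ becomes
$$\Big|\prod_{j\in A}\Delta^{x_j}_{u_j}\prod_{j\in A'}\Delta^{\xi_j}_{v_j}F\Big|\le\prod_{j\in A}\eta_j|u_j|^s\prod_{j\in A'}\eta_j|v_j|^t,\qquad\eta_j^2=(h\varepsilon_j^2)^\tau .\tag{2.2}$$
Then $h^\tau S(\varepsilon)=\sum\sqrt j\,(\eta_j^*)^2$.

**Proposition 2.1.** *There exist an integer $r$ and $c_0>0$ with the following property. For every $n=4^m\ge r^2$ and every $\eta>0$, there is a $C^\infty$ symbol $F$ in $rn$ modes which satisfies (2.2) with all $\eta_j=\eta$, for all $s,t\in(0,1]$, and such that*
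$$\|Op(F)\|\ge1+c_0\min(1,n^{3/2}\eta^2).$$

*C. Proof of Theorem 1.3.*

Assume b). The function $F_{E,\Lambda}$ satisfies $H_{s,t}(M,\varepsilon|_E)$. Theorem 1.2 therefore bounds the hybrid forms uniformly. This gives a), the bound (1.2) and the weak convergence.

Assume a). Suppose first that $s\le1/2$. In a mode with $\varepsilon_j>0$, after scaling, consider
$$F(x,\xi)=\sum_{m\ge1}m^{-1/2}e^{imx}\phi(\xi-m/2),\qquad0\ne\phi\in C_0^\infty(-\tfrac14,\tfrac14).$$
The terms have disjoint supports, so a multiple of $F$ satisfies (2.2). But $Op(F)u=\sum m^{-1/2}e^{imx}\phi(D)u$ is an orthogonal series, and it is not in $L^2$ when $\phi(D)u\neq0$. Hence $s>1/2$, and by symmetry $t>1/2$.

The symbols satisfying $H_{s,t}(M,\varepsilon)$ for some $M$ form a Banach space, and the same is true for $H_1$. On this space, $F\mapsto\langle Op_h^{weyl}(F)f,g\rangle$ is continuous for $f,g\in\mathcal S(\mathbb R^E)$. By the uniform boundedness principle, $\|Op_h^{weyl}(F)\|$ is bounded on its unit ball.

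Suppose that $S(\varepsilon)=\infty$. Then there are distinct modes $1,2,\dots$ whose weights in (2.2) are at least $\eta_1\ge\eta_2\ge\cdots$, with $\sum\sqrt j\,\eta_j^2=\infty$. By monotonicity, $\sum_m\min(1,8^m\eta_{2r4^m}^2)=\infty$. Apply Proposition 2.1 to the disjoint sets of modes $(r4^m,2r4^m]$, for large $m$. Finite tensor products of the resulting symbols lie in the unit ball, and their operator norms tend to infinity. This is a contradiction. $\square$

*Remark 2.2.* Let $h=1$ and $\varepsilon\in\ell^2\setminus\ell^1$. Take a real $\phi\ne0$ in $C_0^\infty(-1,1)$ with $|\phi'|\le1$, and set $F=\exp\big(i\sum\varepsilon_j\phi(x_j-1-b_j)\big)$. The sum is locally finite on $B(\Gamma)$, and $H_1(1,\varepsilon)$ holds. For large $\Lambda\subset\Lambda'$, the two hybrid operators are multiplications by functions of modulus close to $1$. Their quotient is
$$\exp\Big(i\sum_{j\in\Lambda'\setminus\Lambda}\varepsilon_j\psi(x_j-1-b_j)+o(1)\Big),\qquad\psi=\phi-e^{\partial^2/4}\phi\ne0 .$$
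Hence the hybrid operators do not converge in norm.

## 3. A quantization with several scales.

In Sections 3 to 6 there are $n$ modes, with $\eta_1\ge\dots\ge\eta_n$ and $\sum\sqrt j\,\eta_j^2\le S_0$. We fix
$$\sigma=\tfrac12+20\theta\le\min(s,t),\qquad0<\theta\le\tfrac1{200},\qquad\varpi(u)=\max(|u|^\sigma,|u|).$$
Constants $C$ depend only on $\sigma$ and $S_0$.

Let $I_l$ $(l\ge1)$ be the set of modes with $4^{l-1}\le j<4^l$. When $j$ and $l$ occur together, $j\in I_l$. The numbers $\alpha_0^0=1$ and $\alpha_l^0=2^{3l/2}\eta_{4^{l-1}}$ (zero if $I_l$ is empty) satisfy $\sum(\alpha_l^0)^2\le C$. Hence $\alpha_l=\max_{l'}2^{-\theta|l-l'|}\alpha^0_{l'}$ satisfies
$$\sum_l\alpha_l^2\le C,\qquad2^{-\theta l}\le\alpha_l\le2^{\theta|l-l'|}\alpha_{l'}.\tag{3.1}$$
We increase the weights and assume from now on that $\eta_j=\alpha_l2^{-3l/2}$.

Let $\mathcal C$ be the set of functions satisfying (2.2) with $\varpi(u_j),\varpi(v_j)$ in place of $|u_j|^s,|v_j|^t$. It contains the symbols of Theorem 1.2. For a function of one real variable, put
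$$\|\phi\|_j=\max\Big(\sup|\phi|,\ \sup_u\frac{\sup|\Delta_u\phi|}{\eta_j\varpi(u)}\Big).$$
If one variable of mode $j$ is integrated against a measure of dual norm at most $1$, an element of $\mathcal C$ remains in $\mathcal C$. If $U=(U_1,\dots,U_n)$ is a family of finitely supported signed measures on $\mathbb R^2$, we write $F(U)=\int F\,dU_1\cdots dU_n$.

*A. Chains and views.*

Fix a mode in $I_l$. A *chain* is a pair of real sequences $(x^m),(\xi^m)$, $-l\le m\le l$. For $|k|\le l$, its *view* with *setting* $k$ is
$$\big(k,\ (x^m)_{m\le k},\ (\xi^m)_{m\le-k}\big).$$
For $m>-l$, let $d_m$ be the point of $[-l,l]$ nearest to the integer $\lfloor2^mx^m\rfloor-2\lfloor2^{m-1}x^{m-1}\rfloor$. Put
$$\hat x^{-l}=2^l\lfloor2^{-l}x^{-l}\rfloor,\qquad\hat x^m=\hat x^{m-1}+2^{-m}d_m\in2^{-m}\mathbb Z .$$
Define $d'_m$ and $\hat\xi^m$ in the same way from $(\xi^m)$. For $-l<m\le l$, set
$$\mu_m=(\delta_{\hat x^m}-\delta_{\hat x^{m-1}})\otimes\delta_{\hat\xi^{-m}},\qquad\mu'_m=\delta_{\hat x^{-m}}\otimes(\delta_{\hat\xi^m}-\delta_{\hat\xi^{m-1}}).$$
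The measure
$$Z=\delta_{\hat x^k}\otimes\delta_{\hat\xi^{-k}}+\sum_{m>k}\mu_m+\sum_{m>-k}\mu'_m\tag{3.2}$$
does not depend on $k$, because its first term increases by $\mu_{k+1}-\mu'_{-k}$ when $k$ becomes $k+1$.

Let $\kappa$ be the probability on $\{-l,\dots,l\}$ proportional to $2^{-(1+\sigma)|k|}$. The functions
$$\chi_m(k)=\frac{\kappa([-l,m))}{\kappa(m)}\mathbf 1_{k=m}-\mathbf 1_{k<m}$$
have mean zero for $\kappa$. Set
$$L=Z+\sum_m\big(\chi_m(k)\mu_m+\chi_m(-k)\mu'_m\big).\tag{3.3}$$
By (3.2), $L$ is a combination of $\delta_{\hat x^k}\otimes\delta_{\hat\xi^{-k}}$, $\mu_k$ and $\mu'_{-k}$. So $L$ depends only on the view with setting $k$, and its mean over $k$ is $Z$.

*B. The associated isometry.*

The *random chain issued from* $(x,\xi)$ is defined as follows. The variables $2^l(x^l-x)$ and $g_m=2^m(x^{m-1}-x^m)$ are independent centered Gaussians, of variances $1/2$ and $3/2$. The sequence $(\xi^m)$ is built from $\xi$ in the same way, independently. Thus $x^m-x$ has variance $\frac124^{-m}$.

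We put a measure on the set of views by giving $k$ the law $\kappa$, the point $(x^k,\xi^{-k})$ the measure $dx\,d\xi/2\pi$, and the visible increments their Gaussian laws. With a view we associate the normalized squeezed coherent state centered at $(x^k,\xi^{-k})$ whose Wigner function has variances $\frac124^{-k}$ and $\frac124^k$.

Let $\mathcal Y$ be the product of these measure spaces over all modes, and $\Psi_y$ the tensor product of the states. Then $(Vu)(y)=\langle u,\Psi_y\rangle$ is an isometry from $L^2(\mathbb R^n)$ into $L^2(\mathcal Y)$. The usual relation between anti-Wick and Weyl symbols gives, for every bounded Borel function $\varphi$ on $\mathcal Y$,
$$V^*\varphi V=Op(\bar\varphi).\tag{3.4}$$
Here $\bar\varphi(X)$ is the expectation of $\varphi$ on the views, with independent settings, of independent chains issued from $X_1,\dots,X_n$. Formula (3.4) also holds when some settings are fixed.

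The main step in the proof of Theorem 1.2 is the following estimate, in which $L(y)=(L_1(y_1),\dots,L_n(y_n))$.

**Proposition 3.1.** *There is $C_*=C_*(\sigma,S_0)$ such that $\|F(L)Vu\|_{L^2(\mathcal Y)}\le C_*\|u\|$ for all $F\in\mathcal C$ and $u\in L^2(\mathbb R^n)$.*

Since each $L_j$ has total mass $1$, the proposition also applies to any subset of the modes.

## 4. Reduction to Proposition 3.1.

For a chain issued from $x$, put $P_m\phi(x)=\mathbb E\,\phi(\hat x^m)$. By (3.4), and (3.2) with $k=-l$, we have $V^*F(L)V=Op(T_1\cdots T_nF)$. The operator $T_j$ acts in mode $j$ by
$$T_j=P_{-l}\otimes P_l+\sum_{m>-l}(P_m-P_{m-1})\otimes P_{-m}.$$
Therefore
$$I-T_j=(I-P_l)\otimes I+P_{-l}\otimes(I-P_l)+\sum_{m>-l}(P_m-P_{m-1})\otimes(I-P_{-m}).\tag{4.1}$$
We use the norms $|\phi|_m=\sup|\phi|+\sup_{|u|\le1}|u|^{-\sigma}\sup|\Delta_{2^{-m}u}\phi|$, which decrease with $m$.

**Lemma 4.1.** *If $\|\phi\|_j\le1$ and $|m|\le l$, then $|\phi|_m\le C$ and $|\phi-P_m\phi|_m\le C\eta_j\varpi(2^{-m})$.*

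*Proof.* The first bound follows from $\eta_j2^l\le C$. For the second, note that $P_m\phi$ is the convolution of $\phi_m(y)=\mathbb E[\phi(\hat x^m)\mid x^m=y]$ with the Gaussian of variance $\frac124^{-m}$. The integer which defines $d_i$ has modulus at most $|g_i|+2$. Hence
$$\mathbb E\big[|\hat x^m-x^m|\ \big|\ x^m\big]\le2^{-m}+\sum_{-l<i\le m}2^{-i}\,\mathbb E(|g_i|+2-l)_+\le C2^{-m}.$$
Since $\varpi(2^{-m}z)\le(1+|z|)\varpi(2^{-m})$, we get $|\phi_m(y)-\phi(x)|\le C\eta_j\varpi(2^{-m})(1+2^m|y-x|)$. Integrating against the Gaussian and its derivative gives
$$|P_m\phi-\phi|+2^{-m}|(P_m\phi)'|\le C\eta_j\varpi(2^{-m}).$$
Finally, $\varpi(2^{-m}u)\le\varpi(2^{-m})|u|^\sigma$ for $|u|\le1$. $\square$

**Lemma 4.2.** *Let $E$ be a set of modes and $H$ a bounded continuous symbol. Assume that integrating the $2|E|$ variables of $E$ against measures of dual norm at most $1$ for $|\cdot|_0$ always turns $H$ into an element of $\mathcal C$. Then*
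$$\Big\|Op\Big(\prod_{j\notin E}T_j\,H\Big)\Big\|\le C_*C^{|E|}.$$

*Proof.* Let $y$ denote the views of the modes outside $E$, and $H_y=H(\cdot,L(y))$. Let $\Psi_X$, $X\in\mathbb R^{2|E|}$, be the standard coherent states. For a Schwartz function $u$, put $u(X,y)=\langle u,\Psi_X\otimes\Psi_y\rangle$. Its $L^2$ norm is $(2\pi)^{|E|/2}\|u\|$. By (3.4) and the formula for matrix elements between coherent states ([U], or [A-J-N1, Proposition 8.2]),
$$\Big|\Big\langle Op\Big(\prod_{j\notin E}T_jH\Big)u,u'\Big\rangle\Big|\le\int|K_y(z,\zeta)|\,|u(X,y)|\,|u'(X',y)|\,dX\,dX'\,dy.\tag{4.2}$$
Here $z=(X+X')/2$, $\zeta$ is the image of $X-X'$ by the symplectic matrix, and $K_y(z,\cdot)$ is the Fourier transform of $H_y\,e^{-|\cdot-z|^2}$.

For $\nu\in\mathbb N^{2|E|}$, let $B_\nu$ be the set where $2^{\nu_i-1}<|\zeta_i|\le2^{\nu_i}$ for all $i$, the lower bound being omitted when $\nu_i=0$. Let $\Delta_\nu$ be the product of the differences of step $2^{-\nu_i}$ in the variables with $\nu_i\ge1$. By Plancherel's theorem,
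$$\int_{B_\nu}|K_y(z,\zeta)|^2d\zeta\le C^{|E|}\int\big|\Delta_\nu(H_ye^{-|\cdot-z|^2})(z')\big|^2dz'.$$
The functional $\phi\mapsto\Delta_\nu(\phi\,e^{-|\cdot-z|^2})(z')$ is a tensor product of measures on $\mathbb R$. The product of their dual norms is at most $C^{|E|}2^{-\sigma|\nu|}e^{-|z'-z|^2/2}$. So Proposition 3.1 gives, for all $X$ and $z$,
$$\int\Big(\int_{B_\nu}|K_y(z,\zeta)|^2d\zeta\Big)|u(X,y)|^2dy\le C_*^2C^{|E|}4^{-\sigma|\nu|}\int|u(X,y)|^2dy.\tag{4.3}$$

Tile the $z$-space by boxes $Q$ with side $2^{\nu_i}$ in the direction conjugate to the $i$-th one. If $(z,\zeta)\in Q\times B_\nu$, then $X$ and $X'$ lie in the concentric double $2Q$. Apply the Cauchy–Schwarz inequality in $(X,X')$, then in $y$, and use (4.3) and $|Q|=2^{|\nu|}$. The contribution of $Q\times B_\nu$ to (4.2) is at most
$$C_*C^{|E|}2^{(1/2-\sigma)|\nu|}\,\|\mathbf 1_{2Q}u\|_{L^2}\|\mathbf 1_{2Q}u'\|_{L^2}.$$
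The boxes $2Q$ overlap $4^{|E|}$ times. It remains to sum over $Q$, and then over $\nu$, using $\sigma>1/2$. $\square$

*Proof of Theorem 1.2.* Each term of (4.1) has the form $R\otimes R'$, where $R$ maps $\|\cdot\|_j$ into some $|\cdot|_m$ and $R'$ maps $\|\cdot\|_j$ into $|\cdot|_{-m}$. We take $m=l$ and $m=-l$ for the first two terms. By Lemma 4.1, the sum of $\|R\|\,\|R'\|$ over all the terms is at most
$$\rho_j=C\big(\eta_j2^{-\sigma l}+\eta_j^22^{l/2}\big).$$
Since $\sigma>1/2$, we have $\sum_j\rho_j\le C$.

Expand $F=\sum_E\prod_{j\in E}(I-T_j)\prod_{j\notin E}T_jF$ and insert (4.1). The symplectic dilation $(x,\xi)\mapsto(2^{-m}x,2^m\xi)$ turns the two norms $|\cdot|_m$ and $|\cdot|_{-m}$ into $|\cdot|_0$. Thus Lemma 4.2 applies to each term, and
$$\|Op(F)\|\le C_*\prod_j(1+C\rho_j)\le C .$$
So the supremum $K(S_0)$ of the norms, over all dimensions and all weights with sum at most $S_0$, is finite.

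The tensor power $F^{\otimes N}$ satisfies (2.2) with each weight repeated $N$ times. This multiplies $\sum\sqrt j\,(\eta_j^*)^2$ by at most $N^{3/2}$. Hence $K(S)^N\le K(N^{3/2}S)$. The choice $N=\lfloor S^{-2/3}\rfloor$ gives $K(S)=1+O(S^{2/3})$. $\square$

## 5. A uniform martingale inequality.

In this section $U=(U_1,\dots,U_n)$ ranges over a product of real affine spaces. Let $\mathcal D_j$ be a finite set of directions in the $j$-th space, and $\mathcal D$ the disjoint union of these sets. For a complex function $G$ which is affine in each $U_j$, put
$$G^\sharp(U)=\max_{k\ge0}\ \max_{e_1,\dots,e_k\in\mathcal D}|\partial_{e_1}\cdots\partial_{e_k}G(U)| .$$
Clearly $G^\sharp(U+\lambda e)\le(1+|\lambda|)G^\sharp(U)$ for $e\in\mathcal D$.

Fix $r\ge2$, with conjugate exponent $r'$, and a measure $\gamma>0$ on $\mathcal D$ of mass at most $1$. For a function $\nu\ge0$ on $\mathcal D$, put
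$$\|\nu\|_\gamma=\Big(\sum_e\nu(e)^{r'}\gamma(e)^{1-r'}\Big)^{1/r'},\qquad\text{so that}\quad\sum_e\nu(e)|g(e)|\le\|\nu\|_\gamma\|g\|_{L^r(\gamma)}.$$
Let $\mathcal V_c$ be the set of vectors $\sum\nu(e)e$ with $\nu\ge0$ and $\|\nu\|_\gamma\le c$.

Consider a filtration and adapted vectors $W_j=\sum_{e\in\mathcal D_j}z(e)e$, with real coefficients such that $\mathbb E_{j-1}z(e)=0$. Assume that, for all functions $g$,
$$\mathbb E_{j-1}\Big|\sum_{e\in\mathcal D_j}z(e)g(e)\Big|^2\le\sum_{e\in\mathcal D_j}\beta(e)|g(e)|^2,\qquad\sum_{e\in\mathcal D_j}|z(e)|\gamma(e)^{-1/(2r)}\le\frac bc,\tag{5.1}$$
where the restriction of $\beta\geq0$ to $\mathcal D_j$ is known at time $j-1$. Put $W=\sum_jW_j$.

**Proposition 5.1.** *There is a constant $C_r$ with the following property. Let $c\ge2r$, $1\le p\le c$ and $C_rbc\le1$. Let $U$ be a fixed point, and $(G_\omega)$ a family of separately affine functions indexed by a finite probability space $(\Omega,\pi)$. Outside an event of probability at most $\exp(-c^2)$, the condition $\|\beta\|_\gamma\le b^2$ implies, simultaneously for all $v\in\mathcal V_c$,*
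$$\|G_\omega(U+v+W)-G_\omega(U+v)\|_{L^p(\pi)}\le C_r\,bc\,\|G_\omega^\sharp(U+v)\|_{L^p(\pi)}.$$

*Proof.* Constants in this proof depend only on $r$. By predictable stopping, we may assume that $\|\beta\|_\gamma\le b^2$ always holds. Put $q=c^2$.

*First step: a fixed point.* We use the Rosenthal–Burkholder inequality in the form given in [PIN, Theorem 4.1, (4.2)]. A scalar martingale with differences $f_j$ satisfies, for $q\ge2$ and with an absolute constant,
$$\Big\|\max_k\Big|\sum_{j\le k}f_j\Big|\Big\|_q\le C\sqrt q\,\Big\|\Big(\sum_j\mathbb E_{j-1}|f_j|^2\Big)^{1/2}\Big\|_q+Cq\,\big\|\max_j|f_j|\big\|_q .$$
The martingale $G(U+W_{\le j})$ has differences $\sum_{e\in\mathcal D_j}z(e)g(e)$, where $g(e)=\partial_eG(U+W_{<j})$ for $e\in\mathcal D_j$. By (5.1), its conditional square function is at most $b\|g\|_{L^{2r}(\gamma)}$, and its jumps are at most $\frac bc\|g\|_{L^{2r}(\gamma)}$.

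Put $m(G)=\max_j\|G(U+W_{\le j})\|_q$. Minkowski's inequality gives
$$\|G(U+W_{\le j})-G(U)\|_q\le\delta\,\|m(\partial_eG)\|_{L^{2r}(\gamma)},\qquad\delta=Cbc\le\tfrac12 .$$
We apply this in turn to the derivatives of $G$. Those of order greater than $n$ vanish, so we obtain, for every fixed $U$,
$$\|G(U+W)-G(U)\|_q\le J(U):=\sum_{k\ge1}\delta^k\|\partial_{e_1}\cdots\partial_{e_k}G(U)\|_{L^{2r}(\gamma^{\otimes k})}.\tag{5.2}$$

*Second step: sampling.* Let $v=\sum\nu(e)e\in\mathcal V_c$. Note that $\sum\nu(e)\le c$. Let $\mathbf n_t(e)$ be independent Poisson processes of rates $c\nu(e)$, and put
$$U_t=U+(1-t)v+c^{-1}\sum_e\mathbf n_t(e)e .$$
Let $\Phi(t)$ be the maximum of $\mathbb E|H(U_t)|^{2r}$, as $H$ ranges over $G$ and its derivatives. In Dynkin's formula the first order terms cancel. By Taylor's formula,
$$\frac d{dt}\mathbb E|H(U_t)|^{2r}\le C\sum_ec\nu(e)\,c^{-2}\,\mathbb E\big(|H|^{2r}+|\partial_eH|^{2r}\big)(U_t)\le C\Phi(t).$$
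Hence $\Phi(1)\le C\Phi(0)=CG^\sharp(U+v)^{2r}$.

Let $\mathbb P_\nu$ be the law of $\mathbf n=\mathbf n_1$, and $\tilde v=c^{-1}\sum\mathbf n(e)e$. We have shown that
$$\|J(U+\tilde v)\|_{L^2(\mathbb P_\nu)}\le C\delta\,G^\sharp(U+v).\tag{5.3}$$
Let $\mathbb P_0$ be the law corresponding to $\nu=c\gamma$. A direct computation with Poisson laws gives
$$\mathbb E_0\Big(\frac{d\mathbb P_\nu}{d\mathbb P_0}\Big)^{r'}=\exp\sum_e\big[(c\nu)^{r'}(c^2\gamma)^{1-r'}-r'c\nu+(r'-1)c^2\gamma\big](e)\le\exp(r'q).\tag{5.4}$$

Put $\rho(\mathbf n)=|G(U+\tilde v+W)-G(U+\tilde v)|/J(U+\tilde v)$, with $0/0=0$, and $\mathcal R=(\mathbb E_0\rho^q)^{1/q}$. This is a function of $W$ which does not depend on $v$, and $\mathbb E\mathcal R^q\le1$ by (5.2). By (5.4) and Hölder's inequality,
$$(\mathbb E_\nu\rho^2)^{1/2}\le(\mathbb E_\nu\rho^{q/r})^{r/q}\le\exp(r)\,\mathcal R .$$
The components of $\tilde v$ are independent, its mean is $v$, and $G$ is separately affine. So $\mathbb E_\nu G(\cdot+\tilde v)=G(\cdot+v)$. With (5.3), we get
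$$|G(U+v+W)-G(U+v)|\le C\delta\,\mathcal R\,G^\sharp(U+v)\qquad\text{for all }v\in\mathcal V_c.\tag{5.5}$$

*Third step: integration over $\omega$.* We may assume that the $G_\omega$ are not all zero. Let $\pi_v$ be the probability proportional to $G_\omega^\sharp(U+v)^p\pi(\omega)$. The ratio of $G^\sharp_\omega(U+v)$ to $G^\sharp_\omega(U)$ lies between $\exp(-c)$ and $\exp(c)$. Hence $\pi_v\le\exp(2pc)\pi_0\le\exp(2q)\pi_0$.

Let $\mathcal R_\omega$ be the variable of (5.5) for $G_\omega$. By Markov's inequality, $\int\mathcal R_\omega^q\,d\pi_0\le\exp(q)$ outside an event of probability at most $\exp(-q)$. In that case $\|\mathcal R_\omega\|_{L^p(\pi_v)}\le\exp(3)$ for all $v\in\mathcal V_c$, and (5.5) gives the result. $\square$

## 6. Proof of Proposition 3.1.

Let $\|u\|=1$, and let $Y=(Y_j)$ be a random point of $\mathcal Y$ with density $|Vu|^2$. Its settings $k_j$ are independent, with laws $\kappa$. Given the settings, its visible increments are independent Gaussians. We have to show that $\mathbb E|F(L(Y))|^2\le C$.

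*A. Changing the settings.*

Fix $j$. By (3.4), the joint law of $Y_{\ne j}$, $(x_j^m)_{m\le k}$ and $(\xi_j^m)_{m\le-k-1}$ is the same given $k_j=k$ and given $k_j=k+1$.

Start from the law of $Y$ given $k_j=-l$, which involves all the $\xi_j^m$. For $k=-l,\dots,l-1$ in turn, draw $x_j^{k+1}$ conditionally on the common variables just listed, according to the law given $k_j=k+1$. This produces a joint law of $Y_{\ne j}$ and of a whole chain $\mathbf C_j$. If the view of $\mathbf C_j$ is taken with an independent setting of law $\kappa$, the law of $Y$ is recovered.

We can therefore *update* mode $j$. We draw $\mathbf C_j$ conditionally on the current configuration, and replace $Y_j$ by the view $Y'_j$ of $\mathbf C_j$ with a fresh setting $k_j'$. An update preserves the law of the configuration. Given $Y_{\ne j}$ and $\mathbf C_j$, the old and new settings are independent, both with law $\kappa$.

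Let $D$ be an integer, to be chosen below. We update each mode once, treating the residue classes modulo $D$ one after the other. Let $Y'$ be the final configuration, which has the same law as $Y$. Let $Z_j$ be the measure (3.2) of $\mathbf C_j$, and put
$$W^+=L(Y')-Z,\qquad W^-=L(Y)-Z .$$

The successive configurations, alternating with the pairs (other modes, $\mathbf C_j$), form a Markov chain. In the forward filtration, where $Y$ is known and $\mathbf C_j$ is revealed just before $k'_j$, the setting $k_j'$ has conditional law $\kappa$. In the reversed chain, where $Y'$ is known and $\mathbf C_j$ is revealed just before $k_j$, the same holds for $k_j$. By (3.3), the $W_j^+$ are forward martingale differences and the $W_j^-$ are backward martingale differences. Set
$$P=Z+W^++W^-=L(Y)+W^+=L(Y')+W^- .$$
Then $F(L(Y))=\mathbb E[F(P)\mid Y]$, so it is enough to bound $\mathbb E|F(P)|^2$.

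We call the terms of the sum in (3.3) the *pieces* of $W_j^\pm$. A piece with index $m$ has *depth* $i=|m|$ and *level* $l-i\ge0$. We write $W^\pm_{>a}$, $W^\pm_{\le a}$, and so on, for the sums of the pieces with the indicated levels. The points
$$Q_a=Z+W^+_{>a}+W^-_{>a}$$
go from $Z$, for large $a$, to $Q_{-1}=P$. The argument rests on the three identities
$$\begin{aligned}Q_a&=L(Y)-W^-_{\le a}+W^+_{>a},\\ L(Y)-W^-_{\le a}+W^+_{\ge a}&=L(Y')-W^+_{<a}+W^-_{>a},\\ Q_{a-1}&=L(Y')-W^+_{<a}+W^-_{\ge a}.\end{aligned}\tag{6.1}$$
In each of the four expressions, the high levels form a martingale, and the low levels will play the role of $v$ in Proposition 5.1.

*B. A scale of norms.*

The point $(\hat x_j^{-l},\hat\xi_j^{-l})$ is determined by every view, hence by $Y$ and by $Y'$. All our measures in mode $j$ are carried by the points of $2^{-l}\mathbb Z^2$ within sup-distance $l2^l$ of it. This grid has at most $2^{4l}$ rows and as many columns.

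Let $\mathcal E_j$ be the set of measures $(\delta_X-\delta_{X'})/(\eta_j\varpi(|X-X'|))$, where $X\ne X'$ lie on one row or one column of the grid. Then $|\mathcal E_j|\le2^{13l}$.

Let $\Omega=\prod_j(\{*\}\cup\mathcal E_j)$. For a family $U$ of measures of mass $1$, let $F_\omega(U)$ be $F(U)$ with $U_j$ replaced by $\omega_j$ whenever $\omega_j\ne*$. Let $\pi$ be the probability on $\Omega$ proportional to $\prod_{\omega_j\ne*}2^{-16l}$, and put
$$A_p(U)=\|F_\omega(U)\|_{L^p(\pi)} .$$
This quantity increases with $p$. Since $\prod_j(1+2^{-3l})\le3$, we have $|F(U)|\le3A_p(U)$.

For a given $p$, we take as directions $\mathcal D_j=w_j^{-1}\mathcal E_j$, where $w_j=2^{19l/p}$. Bounding the maximum in $(F_\omega^\sharp)^p$ by a sum, we find
$$\|F_\omega^\sharp(U)\|_{L^p(\pi)}^p\le\sum_\omega\pi(\omega)|F_\omega(U)|^p\prod_{\omega_j\ne*}(1+2^{16l}w_j^{-p})\le3A_p(U)^p.\tag{6.2}$$
Likewise $\|\partial_eF_\omega(U)\|_{L^p(\pi)}\le A_p(U)$ for $e\in\mathcal D$, so that
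$$A_p(U+\lambda e)\le(1+|\lambda|)A_p(U).\tag{6.3}$$

Finally,
$$\delta_{\hat x^l}\otimes\delta_{\hat\xi^l}-Z_j=\sum_{m>-l}(\delta_{\hat x^m}-\delta_{\hat x^{m-1}})\otimes(\delta_{\hat\xi^l}-\delta_{\hat\xi^{-m}}).$$
In the $m$-th term, the product of the two dual norms is at most $\eta_j^2l^22^{|m|/2}$. Therefore, for every $p$,
$$A_p(Z)\le\prod_j(1+C\eta_j^2l^22^{l/2})\le C.\tag{6.4}$$

*C. The size of the pieces.*

A nonzero piece of depth $i$ is a multiple $ze$ of a direction $e\in\mathcal D_j$ determined by $\mathbf C_j$. For $m\ge0$ we have $|\chi_m(k)|\le1+C2^{(1+\sigma)m}\mathbf 1_{k=m}$, and for $m<0$ we have $|\chi_m(k)|\le C\mathbf 1_{k\le m}$. Hence
$$|z|\le Cw_j\eta_j\,|d|\,\zeta_i(k),\qquad\zeta_i(k)=2^{-\sigma i}+2^i\mathbf 1_{|k|\ge i}.\tag{6.5}$$
Here $d$ is the digit $d_m$ or $d'_m$ of the piece, and $k$ is $k'_j$ for $W^+$ and $k_j$ for $W^-$. Under $\kappa$,
$$\mathbb E\zeta_i\le C2^{-\sigma i},\qquad\mathbb E\zeta_i^2\le C2^{i/2}.\tag{6.6}$$

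Let $N_j$ be the least number $\ge1$ such that the digits of $\mathbf C_j$ satisfy $|d_m|,|d'_m|\le2^{\theta|m|}N_j$ for all $m$. Then $N_j\le l$. For a nonnegative family $(\phi_j)$, write $\langle\phi\rangle_{l,\rho}=(4^{-l}\sum_{j\in I_l}\phi_j^\rho)^{1/\rho}$. Put $B=4/\theta$.

**Lemma 6.1.** *For each $a\ge1$ there is an event $\mathcal G_a$, with $\mathbb P(\mathcal G_a^c)\le C\exp(-2^{0.55a}/C)$, on which, for all $l$ and $0\le i\le l$,*
$$4^{-l}\#\{j\in I_l:|k_j|\ge i\}\le C2^{-(1+\sigma)i+0.45(a-l+i)_+},\tag{6.7}$$
*the same bound holds for the $k_j'$, and*
$$\langle N\rangle_{l,B}\le C2^{\theta|l-a|}.\tag{6.8}$$

*Proof.* Inequality (6.7) is trivial when $l\le0.28a$, because $1+\sigma\le1.6$. Otherwise the count is binomial, with mean at most $CT$, where
$$T=4^l2^{-(1+\sigma)i+0.45(a-l+i)_+}\ge2^{0.45a+0.4l}\ge2^{0.55a+0.04l}.$$
By Chernoff's bound, it exceeds $C'T$ with probability at most $\exp(-T)$. We sum over $l$ and $i$.

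Inequality (6.8) is trivial when $l<a/2$, since $N_j\le l$. Let $l\ge a/2$. Only the digits with $|m|\le\theta^{-1}\log_2l$ affect $N_j$. Fix such an $m$, and put
$$\phi_j=(|d_m(\mathbf C_j)|/l)^B\in[0,1],\qquad\Sigma=\sum_{j\in I_l}\phi_j\mathbf 1_{k_j'=m},\qquad\lambda=\kappa(m)4^ll^{-B}.$$
When $k'_j=m$, the increment $g_m$ of mode $j$ is visible in $Y'$, and $|d_m|\le|g_m|+2$. So $\Sigma$ is dominated by a sum of independent variables in $[0,1]$, of total mean at most $C\lambda$. Hence $\mathbb E\exp\Sigma\le\exp(C\lambda)$.

On the other hand, $\phi_j$ is known just before $k'_j$ is drawn, and
$$\mathbb E\big[\exp(-\phi_j\mathbf 1_{k_j'=m})\mid\text{past}\big]\le\exp(-\kappa(m)\phi_j/2).$$
Thus $\mathbb E\exp(\frac12\kappa(m)\sum\phi_j-\Sigma)\le1$. By the Cauchy–Schwarz inequality, $\mathbb E\exp(\frac14\kappa(m)\sum\phi_j)\le\exp(C\lambda)$.

It follows that $4^{-l}\sum_{j\in I_l}|d_m(\mathbf C_j)|^B\le C$, outside an event of probability at most $\exp(-\lambda)$. The same holds for $d'_m$. Here $\lambda\ge4^ll^{-C}/C\ge2^{0.55a+0.1l}/C$. We sum over $l$ and $m$, and use $N_j^B\le1+\sum_m2^{-4|m|}(|d_m|^B+|d_m'|^B)$, where the sum runs over these values of $m$. $\square$

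*D. Passing from one level to the next.*

**Lemma 6.2.** *There are $D$ and $a_0$, depending only on $\sigma$ and $S_0$, such that for $a>a_0$,*
$$A_a(Q_{a-1})\le\exp(C\alpha_a^2)\,A_a(Q_a)$$
*outside an event $\mathcal B_a$ of probability at most $C\exp(-2^{0.55a}/C)$.*

*Proof.* Take $p=a\ge19/\theta$, so that $w_j\le C2^{\theta|l-a|}$, and take $r=14/\theta$. We check the hypotheses of Proposition 5.1 in the forward filtration. Until the last step, the constants do not depend on $D$.

*The measure $\gamma$.* For $\ell\ge1$, consider the elements of $\mathcal D_j$ carried by points of $2^{-\ell}\mathbb Z^2$ within distance $2^\ell$ of $(\hat x_j^{k_j},\hat\xi_j^{-k_j})$. There are at most $C2^{6\ell}$ of them. Let $\gamma_j$ be the sum over $\ell$ of $2^{-\ell}$ times the uniform probability on this set, when it is not empty. Put
$$\gamma=\tfrac13\sum_j4^{-l}2^{-|l-a|}\gamma_j .$$
This measure is determined by $Y$ and has mass at most $1$.

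The direction $e$ of a piece of depth $i$ belongs to one of these sets with $2^\ell\le C4^{i+|k_j|}N_j$, and so does $-e$. Therefore
$$(4^l\gamma(\pm e))^{-1}\le C2^{|l-a|}(4^{i+|k_j|}N_j)^7.\tag{6.9}$$
Suppose that $\nu$ gives, for each $j\in I_l$, a mass $\nu_j$ to one such direction. By (6.9) and the definition of $\|\cdot\|_\gamma$,
$$\|\nu\|_\gamma\le C\,4^l\,2^{\theta(|l-a|+i)}\big\langle\nu_jN_j2^{\theta|k_j|}\big\rangle_{l,r'}.\tag{6.10}$$
There are at most four pieces of each depth in a mode. We treat them separately, using the triangle inequality for $\|\cdot\|_\gamma$.

*The low levels.* Consider the pieces of $W^-$ in $I_l$ with depth $i$ and level $a'=l-i\le a$. Put $\rho=1/(1-\theta)$. Summing a geometric series in (6.7), we obtain on $\mathcal G_a$
$$\big\langle\zeta_i(k_j)2^{\theta|k_j|}\big\rangle_{l,\rho}\le C2^{-\sigma i+3\theta i+0.45(a-a')}.$$
Since $1/\rho+2/B\le1/r'$, Hölder's inequality separates the factor $N_j^2$ in (6.10). By (3.1), (6.5) and (6.8), the norm $\|\cdot\|_\gamma$ of the coefficients of these pieces is at most
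$$C\alpha_a2^{l/2-\sigma i+5\theta(|l-a|+i)+0.45(a-a')}\le C\alpha_a2^{a/2}\,2^{-10\theta i}\,2^{-(a-a')/40}.$$
We used $|l-a|\le i+a-a'$. Summing over $i$ and $a'$ shows that, on $\mathcal G_a$,
$$-W^-_{\le a},\ -W^-_{<a}\in\mathcal V_c,\qquad c=C_1\alpha_a2^{a/2},\tag{6.11}$$
for some constant $C_1\ge1$.

*The high levels.* Let $W$ be the restriction of $W^+_{\ge a}$ or of $W^+_{>a}$ to a residue class $J$ modulo $D$. Its pieces have $l\ge a$ and $i\le l-a$. By the Cauchy–Schwarz inequality, the first condition in (5.1) holds if each piece contributes $C2^{\theta i}\,\mathbb E[z^2\mid\text{past}]$ to $\beta(e)$. By (6.5) and (6.6), this contribution is at most
$$C\alpha_a^2\,2^{-3l+i/2+3\theta i+4\theta(l-a)}N_j^2 .$$
On $\mathcal G_a$, for $l\ge a$, (6.7) gives $\langle2^{\theta|k_j|}\rangle_{l,2}\le C$. If $4^a\ge D$, we also have $\langle\mathbf 1_J\rangle_{l,4}\le(2/D)^{1/4}$. So (6.8), (6.10) and Hölder's inequality give
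$$\|\beta\|_\gamma\le CD^{-1/4}\alpha_a^2\sum_{l\ge a}\sum_{i\le l-a}2^{-l+i/2+12\theta(l-a)}\le b^2,\qquad b=C_1D^{-1/8}\alpha_a2^{-a/2},$$
after increasing $C_1$.

For these pieces, (6.9) implies $\gamma(e)^{-1/(2r)}\le C2^{2\theta l}$. Using $|d|\le l$ in (6.5), we always have
$$\sum_{e\in\mathcal D_j}|z(e)|\gamma(e)^{-1/(2r)}\le Cl\,2^{3\theta l-3l/2+(l-a)}\le C2^{-1.4a}.$$
For large $a$ this is less than $b/c=D^{-1/8}2^{-a}$, which is the second condition in (5.1).

*Conclusion.* We have $bc=C_1^2D^{-1/8}\alpha_a^2$. Choose $D$ so that $6C_rbc\le1$ for all $a$. Then choose $a_0$ so large that the preceding requirements hold for $a>a_0$, together with $c\ge\max(a,2r)$. This is possible because $c\ge2^{(1/2-\theta)a}$.

Apply Proposition 5.1 to each residue class in turn, conditionally on the past. The point $U$ is $L(Y)$ plus the increments of the earlier classes. By (6.2) and (6.11), each class changes $A_a(U+v)$, with $v=-W^-_{\le a}$, by a factor between $1-3C_rbc$ and $1+3C_rbc$. Hence the values of $A_a$ at the three points
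$$L(Y)-W^-_{\le a},\qquad L(Y)-W^-_{\le a}+W^+_{>a},\qquad L(Y)-W^-_{\le a}+W^+_{\ge a}$$
differ by factors at most $\exp(C\alpha_a^2)$. This holds on $\mathcal G_a$, outside an event of probability at most $2D\exp(-c^2)$.

The same argument applies in the backward filtration, with $Y$ and $Y'$ exchanged and $v=-W^+_{<a}$. The identities (6.1) now give the lemma. $\square$

*E. End of the proof.*

On $\mathcal B_a$, and for the levels $a\le a_0$, we use (6.3) instead. With $p=\max(a,a_0)$, (6.5) gives $A_p(Q_{a-1})\le\exp(X_a)A_p(Q_a)$, where
$$X_a=C\sum_{l\ge a}\sum_{j\in I_l}l\,2^{\theta(l-a)-3l/2}\big(\zeta_{l-a}(k_j)+\zeta_{l-a}(k_j')\big).$$
The part involving the $k_j$ is a sum of independent nonnegative terms, each at most $C2^{-a}$. By (6.6), its mean is at most $C(a+1)2^{a/2}$. The same is true for the $k'_j$. Consequently every exponential moment of $X_0+\dots+X_{a_0}$ is bounded independently of $n$, and
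$$\mathbb E\exp(4a^2X_a)\le\exp(Ca^32^{a/2})\qquad(a>a_0).$$
Since $2^{0.55a}$ dominates $a^32^{a/2}$, Lemma 6.2 and the Cauchy–Schwarz inequality give
$$\mathbb E\exp(2a^2\mathbf 1_{\mathcal B_a}X_a)\le C\qquad(a>a_0).\tag{6.12}$$

We now descend through the levels from $Z$ to $P$, using $A_{a-1}\le A_a$, (6.4) and $\sum\alpha_a^2\le C$. We obtain
$$|F(P)|\le3A_{a_0}(P)\le C\exp\Big(\sum_{a\le a_0}X_a+\sum_{a>a_0}\mathbf 1_{\mathcal B_a}X_a\Big).$$
Square this inequality. Apply Hölder's inequality with exponent $2$ for the first sum, and with exponents $a^2$ for the other terms, which is possible since $\sum_{a>a_0}a^{-2}\le1/2$. By (6.12), $\mathbb E|F(P)|^2\le C$. This proves Proposition 3.1, and with it Theorem 1.2. $\square$

## 7. Proof of Proposition 2.1.

The notation of this section is independent of that of Sections 3 to 6.

*A. A nonnegative symbol whose operator is not nonnegative.*

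**Lemma 7.1.** *There exist $\gamma\in(0,1)$, an integer $r$ and smooth periodic functions $f,g:\mathbb R\to[0,1]$ with the following property. Let $N=rn$, and let $\Pi$ be an orthogonal projection of $\mathbb R^N$ whose diagonal entries all equal $1/r$. Put $y_j=f(x_j)-g(\xi_j)$ and*
$$H=r|\Pi y|^2-|y|^2+\sum_j\big(f(x_j)+g(\xi_j)\big).$$
*Then $0\le H\le(r+2)N$, and $\langle Op(H)\Psi,\Psi\rangle\le-\gamma N/2$ for some unit vector $\Psi$.*

*Proof.* The bounds on $H$ follow from $y_j^2\le f(x_j)+g(\xi_j)$. The form $r|\Pi y|^2-|y|^2$ contains no square $y_j^2$. So $Op(H)$ is obtained by substituting the commuting operators $Op(y_j)$ for the $y_j$. We first take indicator functions for $f$ and $g$.

*One mode.* We use periodic sets, as in [TA]. For $i=0,1,2$, let $P_i$ be the multiplication by the indicator of $[i,i+1)+3\mathbb Z$, and $P=P_0$. Let $Q$ be the Fourier multiplier by the indicator of $[0,2\pi/3)+2\pi\mathbb Z$. The Fourier coefficients of these indicators vanish at the nonzero multiples of $3$. Expanding the middle factor in a Fourier series therefore gives $PQP=P/3$ and $QP_iQ=Q/3$.

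Let $a$ be a unit vector in the range of $P$. Put $\mu=3^{-1/2}$ and $b=Qa/\mu$, so that $\|b\|=1$ and $Pb=\mu a$. With $R=P-Q$, we have
$$(P+Q)(a-b)=(1-\mu)(a-b),\qquad R(a\mp b)=(1\mp\mu)(a\pm b),\qquad a+b\perp a-b .$$
The vector $w=(P_1-P_2)b$ is nonzero, and $Pw=Qw=0$. Put
$$u=\frac12\,\frac{a-b}{\|a-b\|}+\frac{\sqrt3}2\,\frac w{\|w\|},\qquad G=R^2-P-Q,\qquad\gamma=\langle Gu,u\rangle=\frac{\mu-\mu^2}4>0 .$$
The spectral measure of $R$ in $u$ has mass $3/4$ at $0$, and mass $1/8$ at each of $\pm\sqrt{2/3}$. Its characteristic function $\varphi$ satisfies $\varphi(z)\ge e^{-z^2/2}$.

*Many modes.* Let $y_1,\dots,y_N$ now be independent random variables with this law. For $\beta>0$, put $\phi(y)=e^{-\beta|\Pi y|^2}/\mathcal Z$, normalized so that $\mathbb E\phi=1$. The rank of $\Pi$ is $n$. If $\mathbf g$ is a standard Gaussian vector, then
$$\mathcal Z=\mathbb E\prod_j\varphi\big(\sqrt{2\beta}\,(\Pi\mathbf g)_j\big)\ge(1+2\beta)^{-n/2}.$$
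Since $\mathbb E(\phi\log\phi)\ge0$, it follows that
$$\mathbb E\big(\phi\,|\Pi y|^2\big)\le\frac{n\log(1+2\beta)}{2\beta}\le\frac{\gamma n}8\tag{7.1}$$
for a suitable absolute constant $\beta$, which we fix.

Let $\Psi=\phi^{1/2}(R_1,\dots,R_N)\,u^{\otimes N}$, and let $p_j$ be the projection on $u$ in mode $j$. Let $\phi'$ be the value of $\phi$ after an independent resampling of $y_j$. Then $|\log\phi-\log\phi'|\le4\beta(|(\Pi y)_j|+1/r)$, and
$$\|(1-p_j)\Psi\|^2=\tfrac12\mathbb E\big|\sqrt\phi-\sqrt{\phi'}\big|^2\le\tfrac14\mathbb E\big(\phi\,|\log\phi-\log\phi'|^2\big).$$
With (7.1), this gives $\sum_j\|(1-p_j)\Psi\|^2\le16\beta^2n$. Since $p_jG_jp_j=\gamma p_j$, we get
$$\sum_j\langle G_j\Psi,\Psi\rangle\ge N\big(\gamma-C\beta r^{-1/2}\big)\ge\tfrac78\gamma N$$
for a suitable absolute constant $r$, which we fix. The operator associated with $H$ is $r|\Pi R|^2-\sum G_j$. By (7.1), its mean value in $\Psi$ is at most $-\frac34\gamma N$.

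*Smoothing.* The vector $\Psi$ lies in $\mathcal E^{\otimes N}$, where $\mathcal E=\mathrm{span}(a,b,w)$. Given $\delta>0$, choose smooth periodic $f,g$ with values in $[0,1]$ such that $Op(f(x))-P$ and $Op(g(\xi))-Q$ have norm at most $\delta$ on $\mathcal E$. The matrix $r\Pi-I$ has norm at most $r$, so the mean value changes by at most $(4r+2)\delta N$. It suffices to take $\delta$ small. $\square$

*B. Truncation.*

The derivatives of $H$ are too large at the points where $\Pi y$ has large coordinates. The next lemma removes this defect. Call an $n\times n$ symmetric orthogonal matrix $W$ a *Walsh matrix* if the columns of $\sqrt n\,W$ have entries $\pm1$ and form a group under pointwise multiplication.

**Lemma 7.2.** *Let $W$ be a Walsh matrix, $0<\kappa\le1$ and $\rho=\kappa^{1/2}n^{-3/4}$. There is a real function $B$ on $[-1,1]^{2n}$, affine in each variable, such that*
$$|B(y,z)-\langle y,Wz\rangle|\le3\sqrt\kappa\,n,$$
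*and whose partial derivatives of order $k$ are bounded by $6\rho^kn/\kappa$.*

*Proof.* Put $\lambda=\sqrt n\,\rho$, so that $\lambda^2\sqrt n=\kappa$. With the sine applied to each coordinate, set
$$B_0(y,z)=\lambda^{-2}\big\langle\sin(\lambda Wy),\,W\sin(\lambda Wz)\big\rangle .$$
Write $\lambda^{-1}\sin(\lambda Wy)=Wy-\psi$, and define $\psi'$ from $z$ in the same way. Then $\|\psi\|_1\le\lambda|Wy|^2\le\lambda n$, and likewise for $\psi'$. Since $W^2=I$,
$$|B_0-\langle y,Wz\rangle|\le|\langle\psi,z\rangle|+|\langle y,\psi'\rangle|+|\langle\psi,W\psi'\rangle|\le2\lambda n+\lambda^2n^{3/2}\le3\sqrt\kappa\,n .$$

A derivative of order $k\ge0$ of $\sin(\lambda Wy)$ has the form $\rho^k(c\chi+v)$. Here $\chi$ is a column of $\sqrt n\,W$, $c=\sin^{(k)}(0)$, $\|v\|_\infty\le2$ and $|v|\le\lambda\sqrt n$. The vector $W\chi$ is $\sqrt n$ times a vector of the canonical basis. Hence, for two such expressions,
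$$|\langle c\chi+v,W(c'\chi'+v')\rangle|\le\sqrt n+2\sqrt n+2\sqrt n+\lambda^2n\le6\sqrt n .$$
So the derivatives of order $k$ of $B_0$ are bounded by $6\rho^k\sqrt n/\lambda^2=6\rho^kn/\kappa$.

Let $B$ be the function, affine in each variable, which agrees with $B_0$ on $\{-1,1\}^{2n}$. Its values are averages of values of $B_0$, and its nonzero derivatives are averages of the corresponding derivatives of $B_0$. This interpolation leaves $\langle y,Wz\rangle$ unchanged, so both estimates hold for $B$. $\square$

*C. End of the proof.*

Let $\mathbb K$ be the field with $2^m\ge r$ elements, with trace $\mathrm{tr}:\mathbb K\to\mathbb F_2$, and identify $\mathbb R^n$ with the functions on $\mathbb K^2$. For $r$ distinct elements $\alpha$ of $\mathbb K$, consider the orthonormal bases
$$e^\alpha_{a,b}(u,v)=n^{-1/2}(-1)^{\mathrm{tr}(\alpha uv+au+bv)},\qquad(a,b)\in\mathbb K^2 .$$
This is a standard construction of mutually unbiased bases (see [C-C-K-S]). For $\alpha\ne\alpha'$,
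$$\langle e^\alpha_{a,b},e^{\alpha'}_{a',b'}\rangle=n^{-1/2}(-1)^{\mathrm{tr}((a+a')(b+b')/(\alpha+\alpha'))}.$$
Up to changes of sign of rows and columns, this is a Walsh matrix.

Let $r\Pi$ be the Gram matrix of these $N=rn$ vectors. Then $\Pi$ is an orthogonal projection with diagonal $1/r$, and Lemma 7.1 applies. The form $r|\Pi y|^2-|y|^2$ is the sum of $r(r-1)$ bilinear forms, given by the off-diagonal blocks.

Replace each of these forms in $H$ by the function of Lemma 7.2, and add $\gamma N/8$. Call the result $\widetilde H$. If $\kappa\le\kappa_0$, where $\kappa_0>0$ is a small absolute constant, then
$$0\le\widetilde H-H\le\gamma N/4\qquad\text{for }y\in[-1,1]^N .$$
The difference $\widetilde H-H$ is affine in each $y_j$. Its Weyl operator is therefore the same function of the commuting self-adjoint contractions $Op(y_j)$, and it is at most $\gamma N/4$. Hence
$$0\le\widetilde H\le(r+3)N,\qquad\langle Op(\widetilde H)\Psi,\Psi\rangle\le-\gamma N/4 .$$

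Set
$$F=1-\frac{\kappa}{7r^2n}\,\widetilde H .$$
Then $|F|\le1$ and $\|Op(F)\|\ge1+\gamma\kappa/(28r)$. Moreover, $F$ is a polynomial in the quantities $f(x_j)$ and $g(\xi_j)$. By Lemma 7.2 and the inequality $\kappa/n\le\rho$, the derivatives of order $k\ge1$ of this polynomial are bounded by $\rho^k$ on $[0,1]^{2N}$.

Let $\ell\ge1$ be a Lipschitz constant for $f$ and $g$. Then $|\Delta_uf|\le\ell|u|^s$ and $|\Delta_vg|\le\ell|v|^t$ for all $s,t\in(0,1]$. So $F$ satisfies (2.2) with all weights equal to $\ell\rho$. The choice $\kappa=\min(\kappa_0,\,n^{3/2}\eta^2/\ell^2)$ gives $\ell\rho\le\eta$, and proves the proposition. $\square$
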